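\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\CP}{{\mathbb{CP}}{}^{2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SW}{{\rm SW}}
\newcommand{\id}{{\rm id}}

\begin{document}

\title[A short construction of smooth structures]
{A short construction of infinitely many\\ smooth structures on small 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Akhmedov, Baykur and Park that each of $\CP\#(2k+1)\CPb$, $k=1,\dots,4$, and $3\CP\#(2l+3)\CPb$, $l=1,\dots,6$, carries an exotic irreducible symplectic smooth structure and infinitely many irreducible nonsymplectic ones. The fundamental groups are read off from monodromies, with no Lagrangian push-offs. The Seiberg-Witten invariants of all ten families are computed at once from one embedded surface, which plays the role of a canonical curve. The $n$th member of each family has a single basic class up to sign, on which the invariant is $\pm n$.
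\end{abstract}

\maketitle

\section{Introduction}

Exotic smooth structures on simply-connected 4-manifolds become harder to find as the Euler characteristic drops. Rational blowdown produced them on $\CP\#7\CPb$ and $\CP\#5\CPb$ \cite{Pa,FS2,PSS}. Smaller examples came from gluing pieces with infinite fundamental groups, following Akhmedov \cite{A}. In this way Akhmedov and Park \cite{AP} and Baldridge and Kirk \cite{BK} reached $\CP\#3\CPb$, and Fintushel, Park and Stern \cite{FPS} found an infinite family there. Akhmedov, Baykur and Park \cite{ABP} showed that each of the ten manifolds
\begin{equation}\label{eq:ten}
\CP\#(2k+1)\CPb\quad(1\le k\le4),\qquad 3\CP\#(2l+3)\CPb\quad(1\le l\le6)
\end{equation}
is homeomorphic to an irreducible symplectic manifold and to infinitely many pairwise nondiffeomorphic irreducible nonsymplectic ones. See \cite{BK2} for related constructions.

The work in these proofs lies in two places. The first is the fundamental group. In \cite{ABP,BK,FPS} its relations come from meridians and Lagrangian push-offs of surgery tori, each joined to the base point by an explicit path. Kirk's recent account \cite{Ki}, which streamlines this and derives complete presentations, takes about thirteen pages for $\CP\#3\CPb$. The second is the Seiberg-Witten invariant. In \cite{ABP} the basic classes are found by choosing a basis of $H_2$ and solving a system of adjunction inequalities, one homeomorphism type at a time.

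Our goal is to shorten both steps and prove the whole result, as Theorem~\ref{thm:main} below. For the first step we build the pieces from bundles that have a section through the base point, together with one Dehn surgery in the product of a circle and a pair of pants. All the pieces then satisfy the same relations, and one short lemma kills the groups. For the second step we observe that fiber sums produce a surface $C$ with $C^2=g(C)-1=2e+3\sigma$. Adjunction and the light cone inequality force every basic class to be $\pm[C]$, and no basis of $H_2$ is needed. As a result we do not use Luttinger surgery, the minimality and irreducibility theorems of \cite{Us,HK}, adjunction for surfaces of negative square, or a product formula for genus two sums. We also get uniqueness of the basic class in all ten cases.

The building blocks are not new. They come from \cite{A,AP,ABP}, where their relation to torus bundles also appears, and raising $b_2^+$ by one more genus two sum is an idea of \cite{ABP}. Lidman and Piccirillo \cite{LP} likewise use surface bundles to simplify a fundamental group calculation. The cancellation in Lemma~\ref{lem:cycle} is the commutator trick of \cite{ABP,BK,FPS}, isolated in \cite{Ki}, and its cyclic form recalls the pinwheels of \cite{FS3}. The light cone argument is modeled on the computation for minimal surfaces of general type \cite{Wi}. Making an invariant vanish by lowering the genus of a surface is taken from \cite{FPS}.

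\section{Preliminaries}

Manifolds are smooth and oriented, and surfaces are embedded and connected. We write $c_1^2(X)=2e(X)+3\sigma(X)$ and $[g,h]=ghg^{-1}h^{-1}$. A 4-manifold is \emph{irreducible} if one summand in every connected sum decomposition is a homotopy sphere.

\subsection{Fiber sums}\label{sec:sums}

Let $\Sigma\subset P$ and $\Sigma'\subset P'$ be closed surfaces of the same genus and of square zero. Write $P^\circ$ for the exterior of $\Sigma$, and trivialize the normal bundles, so that $\partial P^\circ=\Sigma\times S^1$. An orientation-preserving diffeomorphism $\Sigma\to\Sigma'$ and a reflection of $S^1$ define the fiber sum $X=P\#_\Sigma P'=P^\circ\cup P'^\circ$. Signatures add, and $e(X)=e(P)+e(P')+4g(\Sigma)-4$. Surfaces that cross $\Sigma$ and $\Sigma'$ positively at corresponding points join to a surface in $X$, and their squares add.

We denote the surface $\Sigma\times\{{\rm pt}\}\subset X$ again by $\Sigma$. Its exterior $X^\circ$ is the union of $P^\circ$ and $P'^\circ$ along $\Sigma\times[0,1]$, so
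\begin{equation}\label{eq:vK}
\pi_1(X^\circ)=\pi_1(P^\circ)*_{\pi_1(\Sigma)}\pi_1(P'^\circ),
\end{equation}
and $\pi_1(X)$ is a quotient of this pushout. If a sphere in $P$ meets $\Sigma$ transversely in one point, it kills the meridian, and $\pi_1(P^\circ)=\pi_1(P)$.

Suppose that $P,P',\Sigma,\Sigma'$ are symplectic. By Gompf's theorem \cite[Theorem 1.4]{Go}, for any gluing $X$ has a symplectic form for which $\Sigma$ is symplectic. Symplectic surfaces that are joined as above can also be kept symplectic.

\subsection{Seiberg-Witten invariants}\label{sec:SW}

Let $X$ be closed and simply-connected, with odd intersection form and odd $b_2^+$. If $b_2^+=1$, assume that $b_2^-\le9$ and use the small perturbation invariant \cite{Sz}. Then $\SW_X$ is an integer valued function on the characteristic elements of $H_2(X;\Z)$. Up to an overall sign it is invariant under orientation-preserving diffeomorphisms. A class $\beta$ is \emph{basic} if $\SW_X(\beta)\ne0$. We use the following general facts.

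\begin{itemize}
\item[(S1)] If $\beta$ is basic, then $\beta^2\ge c_1^2(X)$ and $\SW_X(-\beta)=\pm\SW_X(\beta)$ \cite{Wi}.
\item[(S2)] If $\beta$ is basic and $G$ is a homologically nontrivial surface with $g(G)\ge1$ and $G^2\ge0$, then $|\beta\cdot G|+G^2\le2g(G)-2$ \cite{KM,OS}.
\item[(S3)] If $X=X'\#X''$ has a basic class, then one summand, say $X''$, has $b_2^+=0$ \cite{Wi}. Its homology has an orthogonal basis of classes $E_i$ of square $-1$ \cite{Do1}, and there is a class $\beta'\in H_2(X')$ such that all the classes $\beta'+\sum\pm E_i$ are basic. This is the gluing formula of \cite{KMT}; see \cite{Ko}, and \cite{HK} for $b_2^+=1$.
\item[(S4)] If $\omega$ is a symplectic form on $X$ with canonical class $K$, and either $b_2^+>1$ or $K\cdot\omega>0$, then $\SW_X(K)=\pm1$ \cite{Ta}.
\item[(S5)] A minimal symplectic 4-manifold with $K\cdot\omega<0$ is rational or ruled \cite{Liu}. If it is simply-connected, it therefore has $b_2\le2$.
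\end{itemize}
When $b_2^+=1$, the sources state (S2)--(S4) in particular chambers. Under our assumptions a basic class is nonzero and has $\beta^2\ge9-b_2^-\ge0$, so its wall misses the positive cone. Hence any period point computes the small perturbation invariant, which gives (S2) and (S3) as stated. In (S4), the condition $K\cdot\omega>0$ says that Taubes' chamber is the small perturbation chamber.

\subsection{Surgery on nullhomologous tori}

Let $Z$ be a compact 4-manifold with boundary $T^3$, and let $\lambda,\mu$ be part of a basis of $H_1(\partial Z)$. For $n\ge0$ let $X_n=Z\cup(T^2\times D^2)$, where $\partial D^2$ is glued to $\lambda-n\mu$. Let $\Lambda$ be the core torus in $X_0$.

\begin{thm}[Morgan, Mrowka and Szab\'o \cite{MMS}]\label{thm:MMS}
Suppose that all the $X_n$ are as in Subsection~\ref{sec:SW}, and that $\Lambda$ is nullhomologous. Then the intersection lattices of the $X_n$ are canonically identified, and with suitable overall signs
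\[
\SW_{X_n}=\SW_{X_0}+n\,s
\]
for a function $s$ that does not depend on $n$.
\end{thm}

This form of the gluing formula, including the case $b_2^+=1$, is given in \cite[Section 2]{FPS}. There $\mu$ is also assumed to be nullhomologous in $Z$, which here is automatic. Indeed, $H_1(Z)$ is infinite cyclic on $\lambda$ because $[\Lambda]=0$. If $\mu=r\lambda$, then $H_1(X_n)=0$ gives $|1-nr|=1$ for all $n$, so $r=0$.

\section{The construction scheme}

For each manifold in \eqref{eq:ten} we will construct a family $X_n=Z\cup(T^2\times D^2)$, $n\ge0$, as above, with four properties.
\begin{itemize}
\item[(I)] $X_n$ is simply-connected and has the Euler characteristic and signature of the given manifold.
\item[(II)] $Z$ contains a genus two surface $\Sigma$ of square zero, and a surface $C$ meeting $\Sigma$ transversely in two positive points, with $C^2=g(C)-1=c_1^2(X_n)$.
\item[(III)] If $b_2^+=3$, then $Z\setminus C$ contains four tori of square zero whose classes span a nondegenerate subspace of rank four and signature zero.
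\item[(IV)] $X_1$ has a symplectic form for which $\Sigma$ is symplectic. In $X_0$, the class of $\Sigma$ is represented by a torus.
\end{itemize}
Section~\ref{sec:families} deduces the theorem from this list.

\subsection{Torus bundles}\label{sec:bundles}

Let $p$ be the origin of $T^2=\R^2/\Z^2$, and let $H$ be the complement of a small open disk about $p$. Choose a base point on $\partial H$ and generators $a,b$ of $\pi_1(H)$ that map to the coordinate loops of $T^2$, with $[a,b]$ represented by $\partial H$. The Dehn twists
\[
\tau:(a,b)\mapsto(a,ba),\qquad \tau':(a,b)\mapsto(ab^{-1},b)
\]
are supported in the interior of $H$. Their composite $\phi=\tau\circ\tau'$ acts by $(a,b)\mapsto(b^{-1},ba)$. For a product $\psi$ of these twists and their inverses, put
\[
M(\psi)=T^2\times[0,1]\,/\,(z,1)\sim(\psi(z),0),\qquad N(\psi)=S^1\times M(\psi),
\]
with coordinates $(\theta,z,t)$, where $\theta\in\R/\Z$. Then $N(\psi)$ is a torus bundle over the $(\theta,t)$-torus, with fiber $F=\{\theta=t=0\}$ and section $S=\{z=p\}$. Let $c,d$ be the loops on $S$ in the $\theta$ and $t$ directions. We take the twists to preserve area. The sum of the area forms of fiber and base is then a symplectic form, for which $F$ and $S$ are symplectic.

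Removing neighborhoods of $F$ and $S$ leaves an $H$-bundle $W(\psi)$ over a second copy of $H$. The base point of the fiber traces out a section. We base $W(\psi)$ on this section, over the base point of $H$, and write $a,b$ and $c,d$ for the generators of the fiber and the section.

The parameter $n$ enters through one Dehn surgery. Let $J\subset M(\tau)$ be the circle $\{\frac12\}\times S^1$ in the fiber $t=\frac12$. It is parallel to $b$. Let $\lambda$ be its push-off within that fiber, and let $\mu$ be its meridian, oriented as in the Appendix. Let $M_n$ be the surgery on $J$ in which $\lambda-n\mu$ bounds a disk, and put $N_n=S^1\times M_n$. The surgery misses $F$ and $S$. The following lemma is proved in the Appendix.

\begin{lem}\label{lem:piece}
{\rm(a)} The group $\pi_1(N_n)$ is generated by $a,b,c,d$, and
\begin{equation}\label{eq:rel}
[c,a]=[c,b]=1,\qquad d^{-1}bd=ba,\qquad b=[a^{-1},d]^n.
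\end{equation}
The same is true of $\pi_1(W(\phi))$, with exponent $1$.

{\rm(b)} $N_1$ has the form $N(\psi)$, with the same $F$ and $S$.

{\rm(c)} For small $t\ge0$, the surface $H\times\{t\}\subset M_0$ has a compressing disk along a nonseparating curve. The disk misses the loop $d$ and the region $T^2\times[0,t)$.
\end{lem}

Call a quadruple $(a,b,c,d)$ in a group \emph{good} if it satisfies \eqref{eq:rel} for some $n$. The last two relations show that, in a good quadruple,
\begin{equation}\label{eq:kill}
\text{if $a$ commutes with $d$, then $a=b=1$.}
\end{equation}

\begin{lem}\label{lem:cycle}
Let $1\le m\le3$, and let $a_i,b_i$, $i\in\Z/m$, be elements of a group such that every quadruple $(a_i,b_i,a_{i+1},b_{i+1})$ is good. Then all $a_i$ and $b_i$ are trivial.
\end{lem}

\begin{proof}
By \eqref{eq:kill} it suffices to show that $a_i$ commutes with $b_{i+1}$. The first relations in \eqref{eq:rel} show that $a_i$ commutes with $b_{i-1}$ and with $a_{i+1}$. If $m\le2$, then $b_{i+1}=b_{i-1}$. If $m=3$, then $b_{i+1}$ is a power of $[a_{i+1}^{-1},b_{i+2}]=[a_{i+1}^{-1},b_{i-1}]$.
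\end{proof}

\subsection{Building blocks}\label{sec:blocks}

A \emph{block} is a closed 4-manifold $P$ with a genus two surface $\Sigma$ of square zero and a surface $D$, meeting $\Sigma$ transversely in two positive points, such that
\[
D^2=g(D)=c_1^2(P)+4.
\]
We always sum blocks by a diffeomorphism that matches the two points of $D\cap\Sigma$.

\begin{lem}\label{lem:C}
A sum $X$ of two blocks contains surfaces $\Sigma$ and $C$ as in {\rm(II)}. Conversely, a manifold $X$ with such surfaces is a block.
\end{lem}

\begin{proof}
The surfaces $D$ and $D'$ join along two circles to a surface $C$. It has square $D^2+D'^2$ and genus $g(D)+g(D')+1$, while $c_1^2(X)=c_1^2(P)+c_1^2(P')+8=D^2+D'^2$. Conversely, resolve the two intersections of $C$ with a parallel copy of $\Sigma$. The result has square $C^2+4$ and genus $g(C)+3=C^2+4$, and serves as $D$.
\end{proof}

We need three kinds of blocks. In each of them $\Sigma$ consists of two copies of $H$, its \emph{halves}, joined by an annulus that contains $D\cap\Sigma$.

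\smallskip
\noindent\emph{The blocks $A(\psi)$, for $\psi=\phi$ or $\id$.}
Sum $N(\psi)$ with $N(\phi)$, identifying the section of the first with the fiber of the second by $(c,d)\mapsto(a,b)$ and using the product trivializations. Here $(e,\sigma)=(0,0)$. The fiber of the first summand and the section of the second join to form $\Sigma$. Let $D$ be the resolution of a parallel copy of $\Sigma$ and two parallel copies of the summing torus. It has genus and square $4$.

The exterior $A(\psi)^\circ$ is the union of $W(\psi)$ and $W(\phi)$ along $H\times S^1$. The gluing matches the base points and takes the section of $W(\psi)$ to the fiber of $W(\phi)$. So $\pi_1(A(\psi)^\circ)$ is generated by six elements $a_i,b_i$, $i=1,2,3$, where $(a_1,b_1,a_2,b_2)$ and $(a_2,b_2,a_3,b_3)$ are the generators of the two bundles. The second quadruple is good, and so is the first if $\psi=\phi$. As the push-off of $\Sigma$ we take the union of the fiber of $W(\psi)$ and the section of $W(\phi)$ through the base point. Its halves carry $(a_1,b_1)$ and $(a_3,b_3)$.

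\smallskip
\noindent\emph{The blocks $B(N)$, for $N=N_n$ or $T^4=N(\id)$.}
Resolve $F\cup S$ to a genus two surface of square $2$. Blow up two of its points near the base point, and let $\Sigma\subset B(N)=N\#2\CPb$ be the proper transform. Here $(e,\sigma)=(2,-2)$. Let $D$ be the resolution of parallel copies of $F$ and $S$. It has genus and square $2$. An exceptional sphere meets $\Sigma$ once, so $\pi_1(B(N)^\circ)=\pi_1(N)$. The annulus of $\Sigma$ lies in a blown-up ball about the base point, so the halves carry $(a,b)$ and $(c,d)$.

\smallskip
\noindent\emph{The block $R$.}
In $T^2\times S^2$, resolve the union of two tori $T^2\times\{s_1\}$, $T^2\times\{s_2\}$ and the sphere $\{p\}\times S^2$. This gives a genus two surface of square $4$. Blow up four points on the spherical part, and let $\Sigma\subset R=(T^2\times S^2)\#4\CPb$ be the proper transform. Here $(e,\sigma)=(4,-4)$. Let $D=\{p'\}\times S^2$, with $p'$ near $p$. It has genus and square $0$. As before $\pi_1(R^\circ)=\pi_1(T^2)$, and both halves carry the two standard generators.

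\smallskip
Each of our families is made from one copy of $N_n$ and from pieces that do not depend on $n$. The copy of $N_n$ is altered only near $S$ and near one or two fibers at $t=0$. Thus the family has the form $Z\cup(T^2\times D^2)$, where the filling is $S^1$ times the surgery solid torus, and $\Sigma$ and $C$ lie in $Z$.

A trivialization of the normal bundle over the halves of $\Sigma$ extends over the annulus, because $\Sigma^2=0$. Over a half that lies in a fiber of this copy of $N_n$, we always push $\Sigma$ off in the direction of increasing $t$.

Property (IV) then holds in every case. For $n=1$ all pieces and all summing surfaces are symplectic, by Lemma~\ref{lem:piece}(b), so Gompf's theorem applies. For $n=0$ the surface $\Sigma$ contains $\{0\}\times H\times\{t\}$ for some small $t\ge0$. The disk of Lemma~\ref{lem:piece}(c) survives in $X_0$ and compresses $\Sigma$ to a torus.

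\subsection{Exotic $\CP\#(2k+1)\CPb$ for $k=1,2,3$}\label{sec:123}

Exotic structures in these three cases were first found in \cite{AP}, \cite{PSS} and \cite{Pa}, respectively. Following \cite{AP,ABP}, we take
\[
X^1_n=B(N_n)\#_\Sigma A(\phi),\qquad X^2_n=B(N_n)\#_\Sigma B(N_1),\qquad X^3_n=B(N_n)\#_\Sigma R.
\]
Then $X^k_n$ has $(e,\sigma)=(2k+4,-2k)$, and (II) holds by Lemma~\ref{lem:C}. Each gluing identifies halves by the identity of $H$, in an order that we now specify. Let $(a,b,c,d)$ be the good quadruple generating $\pi_1(B(N_n)^\circ)$, and apply \eqref{eq:vK}.

For $k=1$, match the halves so that $(a,b)=(a_3,b_3)$ and $(c,d)=(a_1,b_1)$. The group is generated by $a_i,b_i$, $i\in\Z/3$, and all three consecutive quadruples are good.

For $k=2$, match the fiber half of each summand with the section half of the other. The group is generated by $a,b,c,d$, and both $(a,b,c,d)$ and $(c,d,a,b)$ are good.

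For $k=3$, either order gives $(a,b)=(c,d)$. The group is generated by $a,b$, and $(a,b,a,b)$ is good.

Lemma~\ref{lem:cycle}, with $m=4-k$, shows that $(X^k_n)^\circ$ is simply-connected. Hence so is $X^k_n$, which proves (I).

\subsection{Exotic $\CP\#9\CPb$}\label{sec:4}

The first example here is Donaldson's \cite{Do2}. We use a case of the knot surgery of Fintushel and Stern \cite{FS1}. Let $E(1)=\CP\#9\CPb$ be the blow-up of the base points of a generic cubic pencil, with smooth fiber $T$ and exceptional sections $e_1,\dots,e_9$. Let $Q$ be the proper transform of a generic line through the first base point. It is a sphere of square zero that meets $T$ twice, meets $e_1$ once, and misses the other $e_i$.

Let $X^4_n$ be the sum of $E(1)$ and $N_n$ along $T$ and $S$, where the points of $Q\cap T$ are matched with $(\theta,t)=(0,0)$ and $(\frac12,0)$. Then $(e,\sigma)=(12,-8)$ and $c_1^2=0$. The sphere $Q$ and the two fibers over these points join to form $\Sigma$. Its halves lie in these fibers. A parallel copy of $S$ serves as $C$, which proves (II).

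The section $e_2$ kills the meridian of $T$, so $E(1)\setminus T$ is simply-connected. Hence $\pi_1(X^4_n)$ is the quotient of $\pi_1(N_n)$ by $c=d=1$, which is trivial by \eqref{eq:kill}. This proves (I). The meridian of $T$ even dies in $E(1)\setminus(T\cup Q)$, since $e_2$ misses $Q$. The sphere $e_1$ then kills the meridian of $Q$, which is a meridian of $\Sigma$. So $(X^4_n)^\circ$ is simply-connected too.

\subsection{Exotic $3\CP\#(2l+3)\CPb$ for $l=1,\dots,6$}

As in \cite{ABP}, we add one more summand. By Lemma~\ref{lem:C} every $X^k_n$ is a block, so we can form
\[
Y^1_n=X^1_n\#_\Sigma A(\id),\qquad
Y^l_n=X^{l-1}_n\#_\Sigma B(T^4)\ \ (2\le l\le5),\qquad
Y^6_n=X^4_n\#_\Sigma R.
\]
Then $Y^l_n$ has $(e,\sigma)=(2l+8,-2l)$, and (II) holds by Lemma~\ref{lem:C}.

Let $P$ be the new summand. Since $(X^k_n)^\circ$ is simply-connected, \eqref{eq:vK} shows that $\pi_1(Y^l_n)$ is a quotient of $\pi_1(P^\circ)$ in which $\pi_1(\Sigma)$ dies. For $B(T^4)$ and $R$, the image of $\pi_1(\Sigma)$ is the whole group. For $A(\id)$ it contains $a_1,b_1,a_3,b_3$, and then $a_2=b_2=1$ by \eqref{eq:kill}. This proves (I).

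It remains to find the tori in (III). Let $\gamma_1,\gamma_2$ be coordinate circles in the interior of $H$ that meet once. For $l\le5$, the exterior $P^\circ$ contains $W(\id)=H\times H$. The four tori $\gamma_i\times\gamma_j$ miss $C$ and span two hyperbolic planes.

For $l=6$, the copies of $\gamma_i$ in the two halves of $\Sigma$ cobound an annulus in each summand. In $X^4_n$ it is $[0,\frac12]\times\gamma_i\times\{0\}$, and in $R$ it is the product of $\gamma_i$ with an arc from $s_1$ to $s_2$. Identify the halves by the identity of $H$, and trivialize the normal bundle in $R$ so that the ends of these annuli match. The annuli join to tori $U_1,U_2$. These have square zero, since moving $\gamma_i$ displaces $U_i$.

Let $U_i'=\gamma_i\times S^1\subset\Sigma\times S^1$, with $\gamma_i$ in the first half. Then $U_i'\cdot U_j'=0$ and $U_i'\cdot U_j=\pm\gamma_i\cdot\gamma_j$. So the span of the four tori is nondegenerate of rank four. It contains an isotropic plane, so it has signature zero. The tori lie in $Z$. They miss $C$, because $C$ is made from a push-off of $\Sigma$ in the $t$ direction and from two surfaces lying over points of $T^2\setminus H$.

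\section{Infinite families of small exotic 4-manifolds}\label{sec:families}

Let $\{X_n\}$ be any one of the ten families. Its signature is one of $-2,-4,\dots,-12$, so its intersection form is odd by Rokhlin's theorem. By (I) and Freedman's theorem \cite{Fr}, every $X_n$ is homeomorphic to the corresponding manifold in \eqref{eq:ten}. In particular Subsection~\ref{sec:SW} applies, and $c_1^2(X_n)\ge0$.

\begin{lem}\label{lem:basic}
The only possible basic classes of $X_n$ are $\pm[C]$. The manifold $X_0$ has no basic class, and $\Lambda$ is nullhomologous in $X_0$.
\end{lem}

\begin{proof}
Let $L\subset H_2(X_n;\R)$ be the orthogonal complement of the tori in (III), or the whole space if $b_2^+=1$. The form on $L$ is nondegenerate and has exactly one positive direction. The class of $C$ lies in $L$, is nonzero, and has nonnegative square. So the light cone inequality gives
\begin{equation}\label{eq:cone}
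(x\cdot C)^2\ge x^2\,C^2\qquad\text{for all }x\in L\text{ with }x^2\ge0,
\end{equation}
with equality only if $x$ is a real multiple of $[C]$.

Let $\beta$ be basic. Applying (S2) to the tori shows that $\beta\in L$. Applying it to $C$, and using (II) and (S1), we get
\[
|\beta\cdot C|\le2g(C)-2-C^2=C^2\le\beta^2.
\]
Thus equality holds in \eqref{eq:cone}, and $\beta=r[C]$. Here $r\ne0$, since $\beta$ is characteristic and the form is odd. The integer $\beta\cdot\Sigma=2r$ is even because $\Sigma^2=0$, and $|2r|\le2$ by (S2). Hence $r=\pm1$.

In $X_0$ the class of $\Sigma$ is represented by a torus, so (S2) would give $\beta\cdot\Sigma=0$. Therefore $X_0$ has no basic class.

Finally, $\Lambda$ has square zero and is disjoint from $C$, from $\Sigma$ and from the tori in (III). By \eqref{eq:cone} its class is a multiple of $[C]$. Intersecting with $\Sigma$ shows that the multiple is zero.
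\end{proof}

Theorem~\ref{thm:MMS} now applies, and since $\SW_{X_0}=0$ it reads
\begin{equation}\label{eq:linear}
\SW_{X_n}=n\,\SW_{X_1}.
\end{equation}

\begin{thm}\label{thm:main}
Each manifold in \eqref{eq:ten} is homeomorphic to the members of a sequence $X_1,X_2,\dots$ of pairwise nondiffeomorphic irreducible smooth $4$-manifolds, none of which is diffeomorphic to it. Up to sign $X_n$ has exactly one basic class, on which $\SW_{X_n}$ is $\pm n$. The manifold $X_1$ is symplectic, and $X_n$ is not symplectic for $n\ge2$.
\end{thm}

\begin{proof}
Let $\omega$ be the symplectic form on $X_1$ given by (IV), and let $K$ be its canonical class. Then $K\cdot\Sigma=2$ and $\omega\cdot\Sigma>0$, while $K^2\ge0$ and $\Sigma^2=0$. If $b_2^+=1$, it follows that $K$, $\Sigma$ and $\omega$ lie in the same half of the closed positive cone, so $K\cdot\omega>0$. Thus (S4) gives $\SW_{X_1}(K)=\pm1$ for either value of $b_2^+$.

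By Lemma~\ref{lem:basic} and \eqref{eq:linear}, the basic classes of $X_n$, $n\ge1$, are exactly $\pm[C]$, and the invariant is $\pm n$ on them. Since $\sigma\ne0$, any diffeomorphism between two of the $X_n$ would preserve orientation. So they are pairwise nondiffeomorphic.

Suppose that $X_n=X'\#X''$, with $X''$ as in (S3). If $b_2(X'')>0$, two basic classes differ by $2E_1$, which has square $-4$. But the difference of our two basic classes has square $4C^2\ge0$. So $X''$ is simply-connected with $b_2=0$, and is a homotopy sphere. Thus $X_n$ is irreducible, unlike the manifolds in \eqref{eq:ten}.

Now let $n\ge2$, and suppose that $X_n$ has a symplectic form $\omega'$ with canonical class $K'$. No value of $\SW_{X_n}$ is $\pm1$, so (S4) forces $b_2^+=1$ and $K'\cdot\omega'\le0$. The inequality is strict, since $K'\ne0$ and $K'^2\ge0$. But $X_n$ is irreducible, hence minimal, and $b_2(X_n)\ge4$. This contradicts (S5).
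\end{proof}

\begin{rmk}
No $X_n$ is symplectic with the opposite orientation either. Orient the two exceptional spheres of $B(N_n)$ oppositely and tube them together along an arc in $\Sigma$. In $E(1)$, do the same with $e_2$ and $e_3$ along an arc in $T$. This gives a sphere of square $-2$ that survives in $X_n$. After reversing the orientation and adding a trivial handle, we have a torus of square $2$ in a manifold with $b_2^+\ge3$. By (S2) there is no basic class, and by (S4) there is no symplectic form.
\end{rmk}

\section{An open question}

Our three kinds of blocks have even signature, and so do their sums.

\subsection*{Question} Can the examples of odd signature in \cite{AP2}, such as the exotic $\CP\#2\CPb$, be treated in the same way? The calculation of \eqref{eq:linear} uses only (I)--(IV). What one would like is a block of signature $-1$ whose surface exterior has a fundamental group as easy to read as those above; compare \cite{Ki}.

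\section{Appendix}

Here we prove Lemma~\ref{lem:piece}. The manifolds $M_n$ are the $0$-surgeries on twist knots that appear in \cite{ABP}, but we do not need this description.

\smallskip
(a) We begin with $W(\phi)$. It is a bundle with a section, so its fundamental group is generated by those of the fiber and the section, and the second acts on the first by the monodromy. Thus $c$ commutes with $a$ and $b$, and $d^{-1}gd=\phi_*(g)$ for $g\in\pi_1(H)$. Taking $g=b$ gives $d^{-1}bd=ba$. Taking $g=ab$ gives $d^{-1}abd=a$, that is, $b=[a^{-1},d]$.

For $N_n$, cut the exterior of $J$ in $M(\tau)$ along the fiber $t=0$. The result is $\Pi\times S^1$, where the circle factor is $b$, and $\Pi$ is the annulus $a\times[0,1]$ with a disk removed. Its fundamental group is
\[
\langle a,a'\rangle\times\langle b\rangle,
\]
where $a'$ is the loop $a\times\{1\}$, joined to the base point by the arc $\{p\}\times[0,1]$. The longitude $\lambda$ is $b$. The meridian is the third boundary circle of $\Pi$, and we orient it so that it is conjugate to $a^{-1}a'$. Since $b$ is central, the choice of conjugate does not affect the relation imposed by the filling, which is
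\[
b=(a^{-1}a')^n.
\]
The filling adds no generator. Regluing the two ends by $\tau$ closes the arc $\{p\}\times[0,1]$ to the loop $d$, and adds the relations $a'=dad^{-1}$ and $b=d(ba)d^{-1}$. So $a,b,d$ generate $\pi_1(M_n)$ and satisfy the last two relations in \eqref{eq:rel}. The circle factor of $N_n$ contributes the central generator $c$.

\smallskip
(b) Surgery on a curve in a fiber, with coefficient $\pm1$ relative to the fiber, amounts to cutting along that fiber and regluing by a Dehn twist about the curve \cite{Li}. So $M_1=M(\psi)$, where $\psi$ is the product of $\tau$ and a twist about $b$. Nothing changes near the fiber $t=0$ or the loop $d$.

\smallskip
(c) Take the vertical annulus that starts at the circle $\{\frac12\}\times S^1$ in $H\times\{t\}$ and runs up to the boundary of the neighborhood of $J$. Its upper end is a copy of $\lambda$, which bounds a disk in the surgery solid torus of $M_0$. The union of the annulus and this disk is the required compressing disk. \qed

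\end{document}
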